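\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Wl}{W^{\mathrm{lin}}}
\let\epsilon\varepsilon

\title{\textbf{Robust Contracts with Exploration and Imperfect Monitoring}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal hires a sequence of agents whose action sets she knows only in part, and maximizes her worst-case payoff over deterministic policies. Liu (2026) shows that linear contracts are optimal when the horizon is finite and each chosen action, including its cost, is observed. We show that costs need not be observed. If output distributions are observed, linear contracts lose nothing, for every finite or infinite horizon, every pattern of inclusions among the action sets, and every system of linear reports about costs. If only realized outputs are observed, the conclusion fails, already with two periods. With $T$ equally weighted periods, the best linear policy falls short of the worst-case full-information payoff by $\Theta(1/T)$ per period. The optimal shortfall is $\Theta(1/T^2)$, and contracts with one convex kink achieve this order.
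\end{abstract}

\section{Introduction}

A principal who hires a specialist seldom knows everything the specialist could do. Carroll (2015) shows that if she knows only some of the agent's actions and evaluates contracts by their worst case, she should pay a fixed share of output. Liu (2026) extends this conclusion to a principal who hires several agents in turn and learns from their choices. His Theorems 1 and 2 establish the optimality of linear contracts over any finite horizon when the action set expands over time or stays constant.

These theorems assume that the principal observes both the output distribution and the effort cost of each chosen action, an assumption that Liu describes as strong. A long production record may reveal a distribution, but it does not reveal the disutility of effort. A short record reveals neither. How much must the principal see for linear contracts to remain optimal?

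We first show that she need not see costs (Section~\ref{sec:dist}). Theorem~\ref{thm:lin} lets her observe output distributions together with arbitrary linear statistics of past costs. Costs may thus be disclosed at once, late, in aggregate, or never. The horizon may be infinite, and the action sets may be linked by any pattern of inclusions. After every history, she can confine all future offers to convex combinations of linear contracts and certain past contracts. In particular, linear contracts suffice from the start. The proof uses no backward induction. Nature's successful strategies against linear policies form a compact convex set, and a fixed-point argument turns them into successful strategies against all policies.

The natural next conjecture is that linear contracts remain optimal when the principal sees only realized outputs, as in the textbook moral hazard problem. We disprove it and find the exact order of the loss (Section~\ref{sec:out}). Suppose that all agents have the same action set and that the periods have weights $\beta_1\ge\beta_2\ge\cdots$ summing to one. Let $\bar V$ be the worst-case payoff of a principal who is told the action set. Theorem~\ref{thm:rate} shows that
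\[
\bar V-\text{(best linear guarantee)}\asymp\sum_t\beta_t^2,
\qquad
\bar V-\text{(best guarantee)}\asymp\beta_1^2 .
\]
Theorem~\ref{thm:exact} computes the best linear guarantee exactly when the weights are equal or there is one known productive action. In both cases it is strictly suboptimal at every horizon $T\ge2$.

The reason is that a deterministic principal can use noisy output as a randomization device. Under linear contracts, nature can deny her this device for free by making output deterministic. A convex kink in the contract makes that denial costly.

\paragraph{Related Literature}
The model and the convex hull of past contracts come from Liu (2026). Burkett and Rosenthal (2024) and Antic and Georgiadis (2025) obtain similar mixtures for a single offer based on exogenous data without costs. In Theorem~\ref{thm:lin}, the data are generated by the principal's own offers. Supporting a contract from above by an affine one is the method of Carroll (2015). Our Lemma~\ref{lem:shadow} is a set-valued relative of that step and of the self-inducing actions of Zuo (2026).

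Kambhampati (2023) shows that randomization raises the static guarantee. Peng and Tang (2024) and Kambhampati, Peng, Tang, Toikka and Vohra (2025) show that a lottery over linear contracts guarantees $\bar V$, and that some action set holds every contract to $\bar V$. A principal with her own coin can therefore repeat that lottery, and the dynamic question concerns deterministic policies. Lemma~\ref{lem:rise} discretizes their lottery, and Lemma~\ref{lem:upper} perturbs their action set. We extract fair bits by the method of von Neumann (1951). Gossner and Vieille (2002) and Gossner and Tomala (2005) study players who draw their randomness from observed signals. Here the adversary designs the source and can switch it off.

\medskip
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:dist} and~\ref{sec:out} treat the two kinds of monitoring, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{app}.

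\section{Model}\label{sec:model}

\subsection{Notation}
Outputs lie in a compact set $Y\subseteq\mathbb R_+$ with $\min Y=0$ and $\max Y=\bar y$. The set $\Delta(Y)$ of distributions carries the weak topology, $\delta_x$ is the point mass at $x$, and $x(F)=\E_F[y]$. We write $z_+=\max\{z,0\}$.

\subsection{Setup}
There are $T\le\infty$ periods, with weights $\beta_t>0$ that sum to one. An \emph{action} $(F,c)\in\Delta(Y)\times\mathbb R_+$ consists of an output distribution and a cost. A \emph{technology} is a compact set of actions containing a known compact set $A_0$. The set $A_0$ contains the null action $(\delta_0,0)$ and some action with $x(F)>c$.

A \emph{contract} is a continuous function $w:Y\to\mathbb R_+$ with $w(0)=0$. It is \emph{linear} if $w(y)=sy$ with $s\in[0,1]$. In period $t$ the principal offers $w_t$, and agent $t$ chooses an action $a_t=(F_t,c_t)$ that maximizes $\E_F[w_t]-c$ over his technology $A_t$. The principal's \emph{profit} is $\E_{F_t}[y-w_t]$.

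The technologies are linked by a known reflexive and transitive relation $\preceq$ on periods. A sequence $(A_t)$ is \emph{admissible} if $A_\tau\subseteq A_t$ whenever $\tau\preceq t$. Liu's independent, advancing and constant technologies correspond to equality, the usual order, and the relation containing all pairs. Other relations describe declining technologies, seasons, or several pools of workers.

\subsection{Histories and Reports}\label{sec:reports}
At the end of period $t$, the principal receives the \emph{report}
\[
r_t=\bigl(F_t,\ \Gamma_t(c_1,\dots,c_t)\bigr),
\]
where $\Gamma_t$ is a given linear map into a Euclidean space. Liu's model has $\Gamma_t(c_1,\dots,c_t)=c_t$, and hidden costs correspond to $\Gamma_t=0$. A \emph{history} is $h^k=(w_1,r_1,\dots,w_{k-1},r_{k-1})$, and a \emph{policy} assigns a contract to each history. A policy is linear if all its contracts are.

A \emph{play} is a sequence $(w_t,a_t)_t$ covering all periods. It is \emph{feasible} if its actions are best responses in some admissible sequence of technologies. A history is feasible if a feasible play generates it. Every feasible play satisfies
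\begin{equation}\label{eq:rp}
\E_{F_t}[w_t]-c_t\ \ge\ \E_F[w_t]-c
\quad\text{for all $t$ and all }(F,c)\in A_0\cup\{a_\tau:\tau\preceq t\}.
\end{equation}
Conversely, a play with bounded costs that satisfies \eqref{eq:rp} is feasible: take $A_t$ to be the closure of $A_0\cup\{a_\tau:\tau\preceq t\}$.

\subsection{Payoff Guarantees}
Fix a feasible history $h^k$. The \emph{payoff} of a play is $\sum_{t\ge k}\beta_t\E_{F_t}[y-w_t]$. The \emph{guarantee} of a policy is the infimum of this payoff over feasible plays that generate $h^k$ and follow the policy from period $k$ on. Let $V(h^k)\in[0,\bar y]$ be the supremum of the guarantees of all policies.

This definition allows agents to choose any best response. The supremum therefore need not be attained, even when $T=1$. Section~\ref{sec:ties} shows that, in Liu's models, it equals his value, which is defined with ties broken in the principal's favor.

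\section{Observed Output Distributions}\label{sec:dist}

\subsection{Optimal Contracts}
A past contract restricts future actions when a future technology must be contained in the technology of that past period. Accordingly, let
\[
\C(h^k)=\operatorname{co}\bigl(\{0,y\}\cup\{w_\tau:\ \tau<k\text{ and }t\preceq\tau\text{ for some }t\ge k\}\bigr),
\]
where $0$ and $y$ are the linear contracts with shares zero and one.

\begin{Thm}\label{thm:lin}
Let $T\le\infty$, the weights, the relation $\preceq$ and the linear maps $\Gamma_t$ be arbitrary. At every feasible history $h^k$, the value $V(h^k)$ is the supremum of the guarantees of policies that offer only contracts in $\C(h^k)$ from period $k$ on. In particular, linear policies lose nothing at the initial history. Under independent or advancing technology, they lose nothing at any feasible history.
\end{Thm}

At the initial history, it is even enough to observe the mean of each $F_t$. Under linear contracts, profits and \eqref{eq:rp} depend on $F_t$ only through its mean. The principal can thus run her policy on the distribution over $\{0,\bar y\}$ with the reported mean.

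For the proof, write $\C=\C(h^k)$ and call the policies in the theorem $\C$-policies. Fix a number $z$ above the supremum of their guarantees. We show that nature can hold every policy to $z$.

\subsubsection{Proof Step 1: Convexity of Nature's Problem}
A \emph{$z$-play} is a play that generates $h^k$, uses contracts in $\C$ from period $k$ on, satisfies \eqref{eq:rp}, and has payoff at most $z$.

Let $g^t$ be a history that extends $h^k$ by contracts in $\C$. A \emph{scheme} at $g^t$ assigns to each sequence $(v_t,v_{t+1},\dots)$ in $\C$ a $z$-play that generates $g^t$ and continues with these contracts. We require that, for each $n\ge t$, the report $r_n$ depend only on $v_t,\dots,v_n$. Costs, including past costs, may depend on the whole sequence. Call $g^t$ \emph{losing} if it has a scheme.

\begin{Lem}\label{lem:scheme}
\textup{(i)} If each history in a nested sequence is generated by some $z$-play, then one $z$-play generates them all.

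\textup{(ii)} The history $h^k$ is losing.

\textup{(iii)} Let $g^t$ be losing, with $t\le T$. For $v\in\C$, let $\mathcal M(v)$ be the set of distributions that appear in reports $r$ for which $(g^t,v,r)$ is losing. Then $\mathcal M$ has nonempty convex values and a closed graph.
\end{Lem}

\subsubsection{Proof Step 2: Shadow Contracts}
Faced with an arbitrary contract $w$, nature acts as if some $v\in\C$ had been offered, and then adjusts the response. The next lemma selects $v$ and the response together.

\begin{Lem}\label{lem:shadow}
For $\mathcal M$ as in Lemma~\ref{lem:scheme} and every contract $w$, there are $v\in\C$, $G\in\mathcal M(v)$, $F\in\Delta(Y)$ and $\kappa,\eta\ge0$ such that
\begin{align}
&w\le v+\kappa, &&\E_F[w]=\E_F[v]+\kappa,\label{eq:s1}\\
&\E_F[v']\le\E_G[v']+\eta\ \text{ for all }v'\in\C, &&\E_F[v]=\E_G[v]+\eta.\label{eq:s2}
\end{align}
\end{Lem}

Nature replaces the shadow response $(G,c)$ by $(F,c+\eta)$. This preserves all incentive constraints and does not raise profit. Because $\eta$ is determined in the current period, nature can translate the cost reports without committing to anything more about $c$.

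\subsection{Recursive Payoff Guarantees}\label{sec:ties}
Suppose that $T<\infty$, costs are reported at once, and technology is independent, advancing or constant. In our normalization, Liu sets $V^*_{T+1}=0$ and $V_k^*(h^k)=\sup_wU_k^*(w\mid h^k)$, where
\[
U_k^*(w\mid h^k)=\inf_{A}\ \max_{a=(F,c)}\bigl\{\beta_k\E_F[y-w]+V_{k+1}^*(h^k,w,a)\bigr\}.
\]
Here $A$ ranges over the period-$k$ technologies consistent with $h^k$, and $a$ over the best responses to $w$ in $A$.

\begin{Prop}\label{prop:ties}
In these three models, $V_k^*(h^k)=V(h^k)=\sup_{w\in\C(h^k)}U_k^*(w\mid h^k)$ at every feasible history.
\end{Prop}

Theorem~\ref{thm:lin} thus contains Liu's Theorems 1 and 2, apart from attainment of the last supremum, which he obtains from upper semicontinuity.

\section{Observed Outputs Only}\label{sec:out}

\subsection{Policies and the Full-Information Benchmark}
We now replace the report of Section~\ref{sec:reports} by a single draw $y_t\sim F_t$. Throughout this section:
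\begin{itemize}
\item all agents share one technology, fixed before any output is drawn;
\item $Y=[0,\bar y]$ and $\beta_1\ge\beta_2\ge\cdots$;
\item every known action with positive mean has positive cost.
\end{itemize}
A policy maps past outputs measurably to a contract. The agents follow a common measurable \emph{response rule}, which selects a best response to each contract. The guarantee of a policy is the infimum of its expected weighted profit over technologies and response rules. Let $W$ and $\Wl$ be the suprema of the guarantees of all policies and of linear policies. Every bound below is proved for all response rules, so the results do not depend on which rule breaks ties.

Let $u_0(s)=\max_{(F,c)\in A_0}\{s\,x(F)-c\}$ and $R(\lambda)=\prod_t(1+\lambda\beta_t)^{-1}$. Define
\[
\bar V=\max_{L>0}\frac{u_0(1-e^{-L})}{L},
\qquad
\Lambda=\max_{\lambda>0}\frac{u_0(1-R(\lambda))}{\lambda}.
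\]
The first number is the benchmark of Peng and Tang (2024). Both maxima exist and are positive. Indeed, an action attaining $u_0(s)$ costs at most $s\bar y$, so by compactness its mean vanishes as $s\downarrow0$. Both ratios are therefore continuous, vanish at zero and at infinity, and are positive for large arguments.

\subsection{Optimal Guarantees}

\begin{Thm}\label{thm:rate}
There are constants $K_1,K_2>0$, depending only on $A_0$ and $\bar y$, such that for every $T\le\infty$ and all nonincreasing weights,
\[
K_1\sum_t\beta_t^2\le\bar V-\Wl\le K_2\sum_t\beta_t^2,
\qquad
K_1\beta_1^2\le\bar V-W\le K_2\beta_1^2 .
\]
The last bound is achieved with contracts $sy+s'(y-\theta)_+$, where $s,s'\ge0$ and $\theta$ is fixed.
\end{Thm}

With equal weights, the two shortfalls have orders $1/T$ and $1/T^2$. With an infinite horizon and discount factor $\beta<1$, they have orders $1-\beta$ and $(1-\beta)^2$. The failure of linearity does not require a long horizon.

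\begin{Thm}\label{thm:exact}
Let $2\le T\le\infty$. Suppose that the weights are equal, or that $A_0$ has one action besides the null action. Then $\Wl=\Lambda<W$.
\end{Thm}

Together with Theorem~\ref{thm:lin}, the proof also solves the model with hidden costs.

\begin{Cor}\label{cor}
Under the hypotheses of Theorem~\ref{thm:exact}, consider the model of Section~\ref{sec:dist} with constant technology and $\Gamma_t=0$ for all $t$. Then $V(h^1)=\Lambda$, and a schedule of linear contracts that ignores all reports attains this value.
\end{Cor}

\subsubsection{Proof Step 1: Linear Policies}
When the share rises, the agent's payoff can rise only to the extent that he produces. The known actions force his payoff to rise, so a rising schedule earns a profit.

\begin{Lem}\label{lem:rise}
For $\lambda>0$, the shares $s_t=1-\prod_{\tau\le t}(1+\lambda\beta_\tau)^{-1}$ earn at least $u_0(1-R(\lambda))/\lambda$ under any technology and any best responses. Hence $\Wl\ge\Lambda$.
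\end{Lem}

For the converse, nature answers each share with a deterministic output and chooses the costs afterwards.

\begin{Lem}\label{lem:targets}
Let $0<v_1\le v_2\le\cdots$. Suppose that
\begin{equation}\label{eq:targets}
\sum_tv_t(e^{\ell_t}-1)>u_0(1-e^{-L})
\end{equation}
for every finitely supported sequence $\ell_t\ge0$ with $L=\sum_t\ell_t>0$. Then $\Wl\le\sum_t\beta_tv_t$.
\end{Lem}

\subsubsection{Proof Step 2: The Gain from a Kink}
Pay a small premium on output above a threshold $\theta$ that lies just below the mean of the relevant known action. If early output rarely exceeds $\theta$, the premium strengthens later incentives at little cost. If it almost always does, the technology is productive. In between, output supplies a useful coin.

\begin{Lem}\label{lem:kink}
If $T\ge2$, then $W>\Lambda$.
\end{Lem}

\subsubsection{Proof Step 3: The Optimal Rate}
Nature can always tailor the technology to the first contract, which is not random.

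\begin{Lem}\label{lem:upper}
$W\le\bar V-K_1\beta_1^2$ for some $K_1>0$ depending only on $A_0$ and $\bar y$.
\end{Lem}

To match this bound, the principal collects about $\log_2(1/\beta_1)$ fair bits. Each deterministic offer made while collecting them loses order $\beta_1^2$. She avoids a logarithmic factor by spending some early bits to randomize the collection of later ones.

\begin{Lem}\label{lem:lower}
Some policy with contracts of the form in Theorem~\ref{thm:rate} guarantees $\bar V-K_2\beta_1^2$, where $K_2$ depends only on $A_0$ and $\bar y$.
\end{Lem}

\section{Conclusion}\label{sec:concl}
The dynamic case for linear contracts does not depend on observing costs, on a finite horizon, or on a particular ordering of technologies. It does depend on the principal's observations being free of noise. When she conditions on realized output, one kink reduces her shortfall from order $1/T$ to the optimal order $1/T^2$. We have not identified an exactly optimal policy in that model, nor the sharp constant in the second rate.

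\appendix
\section{Proofs of Results in the Main Text}\label{app}

\subsection{Proofs for Section~\ref{sec:dist}}

We use two classical results.
\begin{itemize}
\item (Gale and Stewart, 1953.) Consider a two-player game with alternating moves, perfect information, arbitrary move sets, and finitely many rounds or an infinite sequence of rounds. If one player wins exactly when every finite position reached lies in a given set, and the other wins otherwise, then one of them has a winning strategy.
\item (Glicksberg, 1952.) A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has nonempty convex values and a closed graph.
\end{itemize}

Let $\bar c$ bound the functions $y,w_1,\dots,w_{k-1}$ on $Y$. By \eqref{eq:rp} for the null action, all costs in a $z$-play lie in $[0,\bar c]$. The $z$-plays thus lie in a countable product of compact metric spaces. On this product the payoff is continuous, because the weights are summable. Hence the $z$-plays form a compact set.

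\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
(i) The sets of $z$-plays generating the given histories are nonempty, compact and nested, so they have a common point.

(ii) Consider the game from $h^k$ in which, each period, the principal names a contract in $\C$ and nature names a report. Nature wins if every history reached is generated by a $z$-play. A winning strategy for the principal would be a $\C$-policy that no $z$-play follows. It would guarantee at least $z$, contrary to the choice of $z$. So nature has a winning strategy. For each sequence of contracts, use (i) to select a $z$-play that generates the reports of this strategy. This is a scheme.

(iii) Fixing the first contract to be $v$ in a scheme at $g^t$ gives a scheme at some $(g^t,v,r)$. So $\mathcal M(v)$ is nonempty.

With the contracts fixed, the reports, the payoff and the inequalities \eqref{eq:rp} are affine in the actions. Averaging the actions of schemes at $(g^t,v,r)$ and $(g^t,v,r')$, continuation by continuation, therefore gives a scheme for the averaged report. So $\mathcal M(v)$ is convex.

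Finally, consider all schemes at histories $(g^t,v,r)$, with $v$ and $r$ varying. Each is a family of $z$-plays indexed by $(v_{t+1},v_{t+2},\dots)$. Such families form a compact space by Tychonoff's theorem. Being a scheme requires certain contracts and reports to take prescribed values, or to agree across indices. These conditions are closed. The graph of $\mathcal M$ is the image of this compact set of schemes under the continuous map that reads off the period-$t$ contract and distribution. It is therefore closed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
On $\C\times\Delta(Y)\times\Delta(Y)$, consider the correspondence
\[
(v,G,F)\ \mapsto\ \operatorname*{arg\,max}_{v'\in\C}\bigl(\E_F[v']-\E_G[v']\bigr)\ \times\ \mathcal M(v)\ \times\ \operatorname*{arg\,max}_{F'\in\Delta(Y)}\E_{F'}[w-v].
\]
It has nonempty convex values and a closed graph, so it has a fixed point $(v,G,F)$. Set $\kappa=\max_Y(w-v)$ and $\eta=\E_F[v]-\E_G[v]$. Then \eqref{eq:s1} and \eqref{eq:s2} hold. We have $\kappa\ge0$ because $w(0)=v(0)$, and $\eta\ge0$ because $0\in\C$.
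\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Fix any policy. We construct actual histories $h^t$ and losing shadow histories $g^t$, starting from $g^k=h^k$. For $\tau<k$, set $v_\tau=w_\tau$, $G_\tau=F_\tau$ and $\kappa_\tau=\eta_\tau=0$.

In period $t\ge k$, let $w_t$ be the policy's offer at $h^t$. Lemma~\ref{lem:shadow} at $g^t$ gives $v_t,G_t,F_t,\kappa_t,\eta_t$, and a vector $e_t$ for which $g^{t+1}=(g^t,v_t,(G_t,e_t))$ is losing. Define the actual report as
\[
r_t=\bigl(F_t,\ e_t+\Gamma_t(\eta_1,\dots,\eta_t)\bigr).
\]
By Lemma~\ref{lem:scheme}(i), a single $z$-play $(v_t,G_t,\tilde c_t)_t$ generates all the shadow histories. Put $c_t=\tilde c_t+\eta_t\in[0,2\bar c]$. Since each $\Gamma_t$ is linear, the play $(w_t,F_t,c_t)_t$ generates the actual histories. It thus extends $h^k$ and follows the policy.

We verify \eqref{eq:rp} in every period $t$, including $t<k$. Let $\tilde u_t=\E_{G_t}[v_t]-\tilde c_t$. The equalities in \eqref{eq:s1} and \eqref{eq:s2} give
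\[
\E_{F_t}[w_t]-c_t=\tilde u_t+\kappa_t .
\]
For $(F,c)\in A_0$, we have $\E_F[w_t]-c\le\E_F[v_t]-c+\kappa_t\le\tilde u_t+\kappa_t$.

Now let $\tau\preceq t$. We claim that $\E_{F_\tau}[v_t]\le\E_{G_\tau}[v_t]+\eta_\tau$. This is trivial if $\tau<k$. If $\tau\ge k$, then $v_t\in\C$: by construction when $t\ge k$, and by the definition of $\C(h^k)$ when $t<k$. The claim then follows from \eqref{eq:s2}. Hence
\[
\E_{F_\tau}[w_t]-c_\tau\le\E_{F_\tau}[v_t]+\kappa_t-\tilde c_\tau-\eta_\tau\le\E_{G_\tau}[v_t]-\tilde c_\tau+\kappa_t\le\tilde u_t+\kappa_t .
\]
So the actual play is feasible. For $t\ge k$, \eqref{eq:s2} with $v'=y$ gives
\[
\E_{F_t}[y-w_t]\le\bigl(\E_{G_t}[y]+\eta_t\bigr)-\bigl(\E_{G_t}[v_t]+\eta_t+\kappa_t\bigr)\le\E_{G_t}[y-v_t].
\]
The policy therefore guarantees at most $z$. Since $z$ was any number above the supremum over $\C$-policies, the first assertion follows. In the cases listed in the theorem, $\C(h^k)=\operatorname{co}\{0,y\}$.
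\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Suppose inductively that $V^*_{k+1}=V$. Fix $h=h^k$ and a contract $w$. Let $K$ be the set of actions known to be available in period $k$. Let $\mathcal R$ be the set of actions $a$ for which $(h,w,a)$ is feasible; it is convex by \eqref{eq:rp}. For $a=(F,c)\in\mathcal R$, put
\[
Q(a)=\beta_k\E_F[y-w]+V(h,w,a).
\]
The supremum of the guarantees of policies that begin with $w$ is $\inf_{\mathcal R}Q$, and this is at most $U_k^*(w\mid h)$. Theorem~\ref{thm:lin} thus gives $V(h)\le\sup_{w\in\C(h)}U_k^*(w\mid h)$. It remains to show that $U_k^*(w\mid h)\le V(h)$ for every $w$.

The function $Q$ is convex. Indeed, $\C(h,w,a)$ does not depend on $a$, and $(h,w,a)$ has a scheme at every level above $V(h,w,a)$. Averaging two schemes gives a scheme for the averaged action at the averaged level. A scheme holds every $\C(h,w,a)$-policy to its level, so Theorem~\ref{thm:lin} gives convexity. We now use Liu's division into two cases.

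Suppose that some $a'\in\mathcal R$ is strictly better under $w$ than every action of $K$. For $a\in\mathcal R$ and $\epsilon\in(0,1)$, the action $a_\epsilon=(1-\epsilon)a+\epsilon a'$ is the unique best response in the consistent technology $K\cup\{a_\epsilon\}$. Hence $U_k^*(w\mid h)\le(1-\epsilon)Q(a)+\epsilon Q(a')$. It follows that $U_k^*(w\mid h)\le\inf_{\mathcal R}Q\le V(h)$.

Otherwise, each best response $a=(F,c)$ in $K$ is a best response in every consistent technology. Let $(F',c')$ be a best response to $w+\epsilon(y-w)$ in such a technology. Adding the two optimality inequalities gives $\E_{F'}[y-w]\ge\E_F[y-w]$. The principal can thus offer $w+\epsilon(y-w)$, earn at least $(1-\epsilon)\E_F[y-w]$, and continue as if she had observed $(w,a)$. So $Q(a)\le V(h)$. Taking $A=K$ gives $U_k^*(w\mid h)\le V(h)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:out}}

Given a technology, let $u(w)\ge0$ be the agent's maximal payoff under $w$, so that $u(0)=0$. If $F$ and $F'$ are the distributions of best responses to $w$ and $w'$, then
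\begin{equation}\label{eq:env}
\E_F[w'-w]\le u(w')-u(w)\le\E_{F'}[w'-w].
\end{equation}
In particular, $u$ is continuous in the uniform norm. When $T=\infty$, terminal quantities below are limits.

\begin{proof}[Proof of Lemma~\ref{lem:rise}]
With $s_0=0$, we have $s_t-s_{t-1}=\lambda\beta_t(1-s_t)$. By \eqref{eq:env},
\[
\lambda\beta_t(1-s_t)\,x(F_t)\ge u(s_ty)-u(s_{t-1}y).
\]
The right-hand sides sum to $u((1-R(\lambda))y)\ge u_0(1-R(\lambda))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:targets}]
Fix a linear policy and a finite $n\le T$. We keep a list of \emph{marks}, each a pair of a share and an output, starting with $(0,0)$ and $(1,\bar y)$. Let $X(s)$ be the output of the mark with the smallest share that is at least $s$.

In period $t\le n$, let $s_t$ be the share offered after the outputs $x_1,\dots,x_{t-1}$. If $(1-s_t)X(s_t)>v_t$, add the mark $(s_t,v_t/(1-s_t))$. Then set $x_t=X(s_t)$, using the updated list. In either case, $(1-s_t)x_t\le v_t$.

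Every mark $(s,x)$ present in period $t$ satisfies $(1-s)x\le v_t$. So a new mark has a new share, and its output lies strictly between those of its neighbors. Moreover, $X(s_\tau)$ does not change after period $\tau$. A first change, in period $t$, would require $s_t\ge s_\tau$ and $X(s_t)=x_\tau$ before the update. But then $(1-s_t)X(s_t)\le v_\tau\le v_t$, and no mark is added.

Order the final marks as $(s^0,x^0)=(0,0),\dots,(s^m,x^m)=(1,\bar y)$. Add to $A_0$ the actions
\[
\Bigl(\delta_{x^j},\ \sum_{i=1}^j(s^{i-1}+\epsilon)(x^i-x^{i-1})\Bigr),\qquad j=0,\dots,m .
\]
For small $\epsilon>0$, the unique best of these under $s_ty$ has output $x_t$, for each $t\le n$. As $\epsilon\downarrow0$, its payoff tends to $\hat u(s_t)$, where $\hat u(s)=\int_0^sX$.

For $0<j<m$, let $t_i$ be the period in which mark $i\le j$ was added. Put $e^{\ell_{t_i}}=(1-s^{i-1})/(1-s^i)$, with all other $\ell_t$ zero. Then \eqref{eq:targets} gives
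\[
\hat u(s^j)=\sum_{i=1}^jv_{t_i}(e^{\ell_{t_i}}-1)>u_0(s^j).
\]
Consider a known action with mean $x>0$ and cost $c$. The function $\hat u(s)-sx+c$ is positive at $s=0$ and at each added mark. It is affine between marks and nondecreasing on the last piece. So it is positive on $[0,1]$. A known action with mean zero is the null action or is strictly worse than it.

For small $\epsilon$, the prescribed responses are therefore the unique best responses in the whole technology. The policy earns at most $\sum_{t\le n}\beta_tv_t+\bar y\sum_{t>n}\beta_t$. Take $n=T$, or let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kink}]
Let $\lambda$ and a known action $(F^*,c^*)$ with mean $x^*$ attain $\Lambda$. Put $R_t=\prod_{\tau\le t}(1+\lambda\beta_\tau)^{-1}$, with $R_0=1$, and $R=R(\lambda)>0$. Then $R_{t-1}-R_t=\lambda\beta_tR_t$ and $\lambda\Lambda=(1-R)x^*-c^*$. Since $c^*>0$, we can choose $\theta\in(0,x^*)$ and $\rho\in(0,1)$ with
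\[
(1-R)(1-\rho)\theta>\lambda\Lambda .
\]
For $\gamma\in(0,1)$, let $f(y)=y-\gamma(y-\theta)_+$, and let $w^\alpha=y-\alpha f$ for $\alpha\in[0,1]$. The policy offers $w^{R_t}$ in period $t$, with one exception. If $y_1>\theta$, it offers $w^{R'}$ in period 2, where $R'=R_2+\rho(R_1-R_2)$.

Fix a technology and a response rule, and let $p=\Pr(y_1>\theta)$. Let $z_t$ and $z'$ be the expectations of $f$ under the responses to $w^{R_t}$ and $w^{R'}$. By \eqref{eq:env},
\[
p\theta\le z_1\le z'\le z_2\le z_3\le\cdots.
\]
The principal's expected payoff $P$ satisfies
\begin{equation}\label{eq:P}
\lambda P=\sum_{t\ne2}(R_{t-1}-R_t)z_t+(R_1-R_2)\bigl[(1-p)z_2+pz'\bigr]+\lambda\beta_2(R'-R_2)\,pz'.
\end{equation}
If $p>1-\rho$, then $\lambda P\ge(1-R)z_1\ge(1-R)(1-\rho)\theta$.

Suppose that $p\le1-\rho$. The last term of \eqref{eq:P} is at least $bp^2$, where $b=\lambda\beta_2(R'-R_2)\theta>0$. By \eqref{eq:env}, the middle term is at least
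\[
(R'-R_2)z_2+(R_1-R')z'\ge u(w^{R_2})-u(w^{R_1}).
\]
Each term with $t\ge3$ is at least $u(w^{R_t})-u(w^{R_{t-1}})$. Since $w^{R_1}=(1-R_1)f+\gamma(y-\theta)_+$, the term with $t=1$ is at least $u(w^{R_1})-\gamma\bar yp$. Finally, the known action gives $u(w^R)\ge\lambda\Lambda+\gamma R(x^*-\theta)$. Thus
\[
\lambda P\ge\lambda\Lambda+\gamma R(x^*-\theta)-\gamma\bar yp+bp^2\ge\lambda\Lambda+\gamma R(x^*-\theta)-\frac{\gamma^2\bar y^2}{4b}.
\]
For small $\gamma$, the bounds in both cases exceed $\lambda\Lambda$. Neither depends on the technology or the response rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\underline c>0$ be the least cost of a known action with mean at least $\bar V/2$. Put
\[
\mu=\tfrac12\ln\bigl(1+\underline c/(2\bar V)\bigr),\qquad D=18/(\mu\bar V),\qquad v=\bar V+D\epsilon^2 .
\]
Choose $\epsilon_0>0$ so that all $\epsilon\in(0,\epsilon_0]$ satisfy $D\epsilon\le1/2$, $\epsilon\le\bar V/4$, $18\epsilon^2/\bar V\le\underline c/2$ and $\ln(v/\bar V)\le\mu$.

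Let $\psi_0(x)=\int_0^x(1-v/\xi)_+\,d\xi$. This is zero for $x\le v$ and equals $x-v-v\ln(x/v)$ for $x>v$. Consider a known action with mean $x>v$ and cost $c$. The definition of $\bar V$, at $L=\ln(x/v)$, gives
\[
c\ge\psi_0(x)+D\epsilon^2\ln(x/v).
\]
So $c\ge\psi_0(x)$ for all known actions. Moreover,
\begin{equation}\label{eq:slack}
c\ge\psi_0(x)+18\epsilon^2/\bar V\quad\text{for known actions with }x\ge\bar V/2 .
\end{equation}
Indeed, if $x\le\bar V+\underline c/2$, then $\psi_0(x)\le\underline c/2$. Otherwise $\ln(x/v)\ge\mu$.

Fix a policy, and let $\bar w$ be the concave envelope of its first contract. The function $\pi(x)=x-\bar w(x)$ is continuous and convex, with $\pi(0)=0$. If $\pi<\bar V-\epsilon$ on $Y$, set $\psi=\psi_0$. Otherwise choose $\hat x$ with $\pi(\hat x)=\bar V-\epsilon$, so that $\hat x\ge\bar V-\epsilon$. Put $\sigma=1-(\bar V-2\epsilon)/\hat x>0$, and define $\psi$ by $\psi(0)=0$ and
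\[
\psi'(x)=\psi_0'(x)\ \text{ for }x\le\hat x,\qquad\psi'(x)=\max\{\psi_0'(x),\sigma\}\ \text{ for }x>\hat x .
\]
Then $\psi$ is convex and equals $\psi_0$ up to $\hat x$. Bounding the next integrand by its maximum on its support gives
\[
0\le\psi-\psi_0\le\int_{\hat x}^\infty\Bigl(\frac v\xi-\frac{\bar V-2\epsilon}{\hat x}\Bigr)_+d\xi\le\frac{(v-\bar V+2\epsilon)^2}{\bar V-2\epsilon}\le\frac{18\epsilon^2}{\bar V}.
\]
By \eqref{eq:slack}, every known action satisfies $c\ge\psi(x)$.

Take the technology $A_0\cup\{(F,\psi(x(F))):F\in\Delta(Y)\}$. A best response $(F,c)$ to a contract $w$, with mean $x$, has $c=\psi(x)$. If $x>0$, comparing it with mixtures of $F$ and $\delta_0$ gives $\E_F[w]\ge x\psi'(x-)\ge x-v$. So every contract earns at most $v$.

A best response to the first contract is paid $\bar w(x)$, and its mean $x$ maximizes $\bar w-\psi$. If $\hat x$ was defined, the slopes of $\bar w$ beyond $\hat x$ are at most $\bar w(\hat x)/\hat x<\sigma$. Then $x\le\hat x$, and $\pi(x)\le\pi(\hat x)$ by convexity. In either case the first profit is at most $\bar V-\epsilon$.

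With $\epsilon=\epsilon_0\beta_1$, the policy earns at most $\bar V-\beta_1\epsilon+D\epsilon^2\le\bar V-\epsilon_0\beta_1^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $L$ and a known action $(F^*,c^*)$ with mean $x^*$ attain $\bar V$, so that $L\bar V=(1-e^{-L})x^*-c^*$. Since $c^*>0$, we can choose $\theta\in(0,x^*)$ and $\rho,\zeta\in(0,1/2)$ with
\[
\Xi:=(e^{-2\zeta L}-e^{-L})(1-\rho)\theta-L\bar V>0 .
\]
Put $b=e^{-L}(x^*-\theta)$, fix an integer $J\ge\max\{4,\,8\bar y/(b\rho)\}$, and set
\[
C=\sup_{n\ge1}2n^2\,2^{-\lfloor n/J\rfloor}+2J^2/\zeta,\qquad B=2x^*C/b .
\]
These constants do not depend on the weights. Let $N=1/\beta_1\le T$, $\lambda=L/N$ and $q=\lceil\log_2N\rceil$. We may assume that $N$ is large in terms of the constants, since for bounded $N$ the zero contract proves the lemma. Fix a technology and a response rule; the policy will not depend on them.

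\medskip\noindent\emph{Blocks.}
A \emph{position} $(\ell,\gamma)\in\mathbb R_+^2$ stands for the contract
\[
w_{\ell,\gamma}(y)=(1-e^{-\ell})y+e^{-\ell}\gamma(y-\theta)_+ .
\]
Let $\pi$ be the profit at the position $(\ell+d,\gamma+g)$, where $d,g\ge0$, and let $p$ be the probability that output exceeds $\theta$ there. By \eqref{eq:env},
\begin{equation}\label{eq:step}
u(w_{\ell+d,\gamma+g})-u(w_{\ell,\gamma})\le(e^d-1)\pi+g\bar yp .
\end{equation}

A \emph{block} consists of one or two consecutive periods of total weight $\omega$. It has an integer resolution $M\ge1$ and an increment $g\ge0$. If the current position is $(\ell,\gamma)$, its \emph{grid} is
\[
(\ell+id,\ \gamma+ig/M),\quad i=1,\dots,M,\qquad\text{where }d=\ln(1+L\omega/M).
\]
The principal offers one grid contract throughout the block. The position then moves to the last grid point, whichever contract she offered. Let $\bar\pi$ and $\bar p$ be the averages of $\pi$ and $p$ over the grid. Summing \eqref{eq:step} along the grid gives
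\begin{equation}\label{eq:block}
L\omega\bar\pi\ge u(\text{new position})-u(\text{old position})-g\bar y\bar p .
\end{equation}
The coordinate $\ell$ advances by $Md$, and
\begin{equation}\label{eq:adv}
0\le L\omega-Md\le(L\omega)^2/(2M).
\end{equation}

\medskip\noindent\emph{The policy.}
Start at position $(0,0)$, with an empty store of bits and with $n_1=1$. Stage $j$ runs as follows.
\begin{enumerate}
\item Remove the oldest $m_j=\lfloor n_j/J\rfloor$ bits from the store, and read them as an index in $\{1,\dots,2^{m_j}\}$.
\item Run $n_j$ two-period blocks, each with resolution $2^{m_j}$ and increment $B\lambda^2/n_j^2$. Use this index in all of them.
\item Whenever exactly one output of a block exceeds $\theta$, store a bit recording which one. If $D_j$ bits are stored in the stage, set $n_{j+1}=n_j-2m_j+D_j$.
\end{enumerate}
Since $J\ge4$, we have $2m_j\le n_j-1$, so $n_{j+1}\ge1$. Before stage $j$, the store holds $n_j-1+\sum_{i<j}m_i\ge m_j$ bits. The stages are thus well defined.

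No further stage begins once the store holds at least $q$ bits or at least $\zeta N$ periods have passed. Each remaining period is then a block with increment zero. If $q$ bits are available, these final blocks have resolution $2^q$ and share an index read from the oldest $q$ bits. Otherwise they have resolution one.

Every stage that is run satisfies $n_j+\sum_{i<j}m_i\le q$. Hence $\sum_jm_j\le q$, and the stages last at most $\zeta N+2q\le2\zeta N<T$ periods. Let $H=\sum_j1/n_j\le N$, summing over the stages that are run. We have $n_j\le2Jm_j$ if $m_j\ge1$, and $n_j\le J^2/n_j$ otherwise. If the final resolution is one, then $\zeta N\le2\sum_jn_j\le4Jq+2J^2H$. In that case, for large $N$,
\begin{equation}\label{eq:timeout}
N\le4J^2H/\zeta .
\end{equation}

\medskip\noindent\emph{The indices are uniform.}
Let $\mathcal G_j$ record the indices used before stage $j$ and which earlier blocks produced a bit. It determines the position, $n_j$, the size of the store, and whether stage $j$ is run.

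Conditional on $\mathcal G_j$, the stored bits are independent and fair. This follows by induction. Given $\mathcal G_j$ and the stored bits, the outputs of stage $j$ are independent, and their laws depend on the bits only through the index. The two outputs of a block have the same law. So, given which blocks produce bits, the new bits are fair and independent of one another and of the unused old bits.

Each index, including the final one, is therefore uniform given the record that determines its grids. Let $\bar p_j$ be the average of $p$ over all grid points of stage $j$, and let $(\hat\ell,\hat\gamma)$ be the terminal position. Summing \eqref{eq:block}, the expected payoff $P$ satisfies
\begin{equation}\label{eq:total}
LP\ge\E\bigl[u(w_{\hat\ell,\hat\gamma})\bigr]-B\lambda^2\bar y\ \E\sum_j\frac{\bar p_j}{n_j}.
\end{equation}

\medskip\noindent\emph{The terminal position.}
We have $\hat\gamma=B\lambda^2H$. Let $M$ be the final resolution, so that either $M\ge N$ or \eqref{eq:timeout} holds. By \eqref{eq:adv} and $\sum_t\beta_t^2\le1/N$,
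\[
0\le L-\hat\ell\le\lambda^2\Bigl(\sum_j2n_j2^{-m_j}+\frac N{2M}\Bigr)\le\lambda^2(1+CH).
\]
In particular, $\hat\gamma$ and $L-\hat\ell$ are $O(1/N)$, uniformly. The known action gives
\[
u(w_{\hat\ell,\hat\gamma})\ge L\bar V-x^*(L-\hat\ell)+b\hat\gamma\ge Z,
\qquad Z:=L\bar V+\lambda^2\bigl(\tfrac12BbH-x^*\bigr).
\]

Call a stage \emph{high} if one of its grid points has $p>1-\rho$, and let $\mathcal E$ be the event that some stage is high. At such a grid point, $\ell\le2\zeta L$, $\gamma\le\hat\gamma$, and the response has mean at least $(1-\rho)\theta$. On $\mathcal E$, the left inequality of \eqref{eq:env} therefore gives
\[
u(w_{\hat\ell,\hat\gamma})\ge(e^{-2\zeta L}-e^{-\hat\ell})(1-\rho)\theta-\hat\gamma\bar y\ge L\bar V+\Xi-O(1/N).
\]
Since $Z\le L\bar V+O(1/N)$, for large $N$ we always have
\begin{equation}\label{eq:end}
u(w_{\hat\ell,\hat\gamma})\ge Z+\tfrac12\Xi\,\mathbf 1_{\mathcal E}.
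\end{equation}

\medskip\noindent\emph{The cost of the kink.}
For $z\in[0,1]$ and $a\in[0,1/2]$, convexity in $z$ gives
\[
\frac1{1-a+z}\le\frac1{1-a}-\frac z{(1-a)(2-a)}\le1+2a-\frac z2 .
\]
Apply this with $a=2/J$ and $z=D_j/n_j$. Since $n_{j+1}\ge n_j(1-a+z)$,
\[
\frac{D_j}{2n_j^2}\le\frac1{n_j}-\frac1{n_{j+1}}+\frac4{Jn_j},
\qquad\text{so}\qquad
\sum_j\frac{D_j}{2n_j^2}\le1+\frac{4H}J .
\]
Whether stage $j$ is high is determined by $\mathcal G_j$. If it is not high, then $\E[D_j/n_j\mid\mathcal G_j]$, which is the grid average of $2p(1-p)$, is at least $2\rho\bar p_j$. The high stages contribute at most $N\mathbf 1_{\mathcal E}$ to $\sum_j\bar p_j/n_j$. Hence
\begin{equation}\label{eq:cost}
\E\sum_j\frac{\bar p_j}{n_j}\le\frac1\rho\Bigl(1+\frac{4\,\E H}J\Bigr)+N\Pr(\mathcal E).
\end{equation}

Substituting \eqref{eq:end} and \eqref{eq:cost} into \eqref{eq:total} yields
\[
LP\ge L\bar V-\lambda^2\Bigl(x^*+\frac{B\bar y}\rho\Bigr)
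+B\lambda^2\Bigl(\frac b2-\frac{4\bar y}{J\rho}\Bigr)\E H
+\Bigl(\frac\Xi2-\frac{BL^2\bar y}N\Bigr)\Pr(\mathcal E).
\]
The last two terms are nonnegative, by the choice of $J$ and because $N$ is large. Thus $P\ge\bar V-L(x^*+B\bar y/\rho)\beta_1^2$.
\end{proof}

The two theorems use Lemma~\ref{lem:targets} with targets of the form $v_t=v/(1+\mu\beta_t)$, where $v,\mu>0$. Since $z-1\ge\ln z$,
\[
v_t(e^{\ell_t}-1)=v\Bigl(\frac{e^{\ell_t}}{1+\mu\beta_t}-1\Bigr)+\mu\beta_tv_t\ge v\bigl(\ell_t-\ln(1+\mu\beta_t)\bigr)+\mu\beta_tv_t .
\]
Summing over $t$ gives
\begin{equation}\label{eq:tangent}
\sum_tv_t(e^{\ell_t}-1)\ge v\bigl(L+\ln R(\mu)\bigr)+\mu\sum_t\beta_tv_t .
\end{equation}
The left-hand side is also at least $v_1L$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the bounds on $W$. Put $S=\sum_t\beta_t^2\le1$, and let $L^*$ attain $\bar V$. We have $0\le L^*+\ln R(L^*)\le(L^*)^2S/2$, and $L\mapsto u_0(1-e^{-L})$ is $\bar y$-Lipschitz on $\mathbb R_+$. So Lemma~\ref{lem:rise} gives
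\[
\Wl\ge\bar V-\bar yL^*S/2 .
\]

For the converse, choose $L_0>0$ with $u_0(1-e^{-L})<\bar VL/2$ for $0<L\le L_0$. Take $\mu=\min\{1,L_0/8\}$, $a=\mu S/4$ and $v=\bar V(1+a)$. Then $v_1\ge\bar V/2$, so \eqref{eq:targets} holds for $L\le L_0$.

For $L>L_0$, use $\ln R(\mu)\ge-\mu$ and $\sum_t\beta_tv_t\ge v(1-\mu S)$. The right-hand side of \eqref{eq:tangent} is then at least
\[
v(L-\mu^2S)\ge\bar VL(1+a)(1-a/2)>\bar VL\ge u_0(1-e^{-L}).
\]
So Lemma~\ref{lem:targets} applies. Since $1/(1+z)\le1-z/2$ on $[0,1]$,
\[
\Wl\le\sum_t\beta_tv_t\le\bar V(1+a)(1-2a)\le\bar V-\bar V\mu S/4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemmas~\ref{lem:rise} and~\ref{lem:kink}, it suffices to show that $\Wl\le\Lambda+\epsilon$ for small $\epsilon>0$. We choose nondecreasing targets with $\sum_t\beta_tv_t=\Lambda+\epsilon$ and the following property. For each known action with mean $x$, either $x\le v_1$, or there is $\mu>0$ such that
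\begin{equation}\label{eq:form}
v_t=\frac{R(\mu)\,x}{1+\mu\beta_t}\quad\text{for all }t .
\end{equation}
With equal weights, take $v_t=\Lambda+\epsilon$ and solve $x=v_1(1+\mu/T)^{T+1}$ for $\mu$. With one non-null known action, define the targets by \eqref{eq:form}. Their weighted sum falls continuously from $x$ to zero as $\mu$ grows. We have $\Lambda<x$, because $1-R(\lambda)\le\lambda$ and the action is costly. So some $\mu$ gives the required sum.

Now fix a known action with mean $x$ and cost $c$. If $x\le v_1$, the left-hand side of \eqref{eq:targets} is at least $v_1L>(1-e^{-L})x-c$. Otherwise write $R=R(\mu)$. Use \eqref{eq:tangent} with $v=Rx$, the inequality $L+\ln R\ge1-e^{-L}/R$, and the definition of $\Lambda$:
\[
\sum_tv_t(e^{\ell_t}-1)>(R-e^{-L})x+\mu\Lambda\ge(R-e^{-L})x+(1-R)x-c=(1-e^{-L})x-c .
\]
The maximum defining $u_0$ is attained, so \eqref{eq:targets} holds. Lemma~\ref{lem:targets} completes the proof.
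\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The responses constructed in Lemma~\ref{lem:targets} are point masses. That proof therefore applies equally to linear policies that observe $F_t$ and no costs. By the proof of Theorem~\ref{thm:exact}, such policies guarantee at most $\Lambda$. Theorem~\ref{thm:lin} extends this bound to all policies, and the schedule of Lemma~\ref{lem:rise} attains it.
\end{proof}

\end{document}
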